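\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pg}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Degree thresholds for rational curves with a hyperelliptic cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperelliptic cusp of delta-invariant $g$ is known to impose $(n-1)g$ conditions on rational curves of degree $d$ in $\PP^n$ when $d$ is about $2g$ or larger. For $n\geq 7$ and $g\geq 29$ we determine exactly the degrees in which this count is correct. The threshold is close to $\frac{2n-4}{n+1}g$, and below it trigonal curves give families of excess dimension. For every $n\geq 5$ and $d\geq\max(\frac54g,g+8)$ we compute the codimension, excess included. For $n=3,4$ we prove that the expected count holds whenever $d\geq g+n$. We also show that for $d\geq 2g-5$ every nonempty stratum of fixed ramification profile is smooth, irreducible and rational, of an explicit codimension. This last range is optimal for every $n\geq4$.
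\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A rational curve of degree $d$ in $\PP^n$ is given by $n+1$ polynomials, and prescribing a singularity imposes equations on their coefficients. When $d$ is large these equations may be counted locally, because every relevant jet is the jet of a polynomial of degree $d$. When $d$ is small, the count becomes a problem about special linear series on singular curves. We study the passage between the two regimes for \emph{hyperelliptic cusps}, the unibranch singularities with value semigroup $\langle 2,2g+1\rangle$.

\medskip
Let $\V$ be the variety of degree-$d$ maps $\PP^1\to\PP^n$ whose image has such a cusp as its only singularity. Cotterill, Lara Lima and Martins \cite[Thm.~2.1]{CLM} proved that $\V$ has codimension at least $(n-1)g$ when $n\leq 2g$ and $d\geq\max(n,2g-2)$. They gave a corresponding bound for each stratum $\V_\kk$ of fixed ramification profile, and in \cite[Rem.~2.2]{CLM} they raised the question of the right lower threshold for $d$. With Reis \cite{CLMR}, they later showed that for $n\leq 2g\leq d$ the codimension is exactly $(n-1)g$ and the generic stratum is unirational. That paper also predicts that the bound for $\V_\kk$ is an equality when the $k_i$ are even and less than $2g$. The survey \cite{CM} records the result on the generic stratum for $d\geq 2g-2$.

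\medskip
In this paper we answer the question about the degree, both for the strata and, when $n\geq7$ and $g\geq 29$, for $\V$ itself. For the strata the threshold is $2g-5$. From that degree on, we compute the codimension of every nonempty $\V_\kk$ and show that it is rational. In degree $2g-6$ the inequality of \cite{CLM} already fails.

\medskip
For $\V$ the threshold is lower. Write $2g-2-d=3\sigma+2c$ with $\sigma\in\mathbb{Z}$ and $c\in\{0,1,2\}$, and put
\begin{equation}\label{eps}
\eps:=(n-2)\sigma+n+3-d .
\end{equation}
We prove that if $n\geq 7$, $g\geq 29$ and $\V\neq\emptyset$, then, with no hypothesis on $d$,
\[
\cod\V=(n-1)g\iff \eps\leq 0 .
\]
Moreover, $\cod\V=(n-1)g-\max(\eps,0)$ for all $n\geq 5$ and $d\geq\max(\frac54g,g+8)$, and also in a second range whose slope tends to $1$ as $n$ grows. For $3\leq n\leq 6$ we extend the known range substantially, but we do not find the exact threshold; see Remark~\ref{open}.

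\medskip
Our method is to regard a point of $\V$ as an abstract cuspidal curve together with a line bundle and $n+1$ sections. Moduli of subalgebras of $\C[[t]]$ go back to Ishii \cite{Is}. The overall plan is modelled on the study of Severi's irreducibility assertion for Hilbert schemes of \emph{smooth} curves by Ein, Kim, Iliev, and Ballico and Fontanari; see \cite{E,Il,BF}. There the slope $\frac{2n-4}{n+1}$ also appears, and the use of trigonal curves is due to Harris (see \cite{E}). From that literature we also borrow the device of estimating normal sections by projecting from points of the curve. Those results do not apply to $\V$, which has very high codimension in the Hilbert scheme. We need an estimate for the deformations that preserve the cusp, and a construction of trigonal curves whose whole genus is concentrated in one cusp.

\subsection{Conventions}
The ground field is $\C$. As in \cite{CLM}, $M^n_d$ is the space of $(n+1)$-tuples of polynomials that define nondegenerate morphisms $\PP^1\to\PP^n$ of degree $d$. It has dimension $(n+1)(d+1)$, and $\cod$ means codimension in $M^n_d$. For $g\geq1$, the subvariety $\V$ consists of the maps that are birational onto a curve whose only singularity is a cusp with semigroup $\langle 2,2g+1\rangle$. The stratum $\V_\kk$ is the locus where the vanishing orders at the preimage of the cusp are $\kk=(k_0,\dots,k_n)$. Thus $k_0=0$, $k_1=2$, and every $k_i$ lies in the semigroup.

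We identify $H^0(\OO_{\PP^1}(d))$ with $\C[t]_{\leq d}$. \emph{Valuation} means order of vanishing at $t=0$, a prime denotes $d/dt$ when applied to a function, and $\Wr(a,b)=ab'-a'b$. If $U$ is a space of sections and $D$ an effective divisor, $U(-D)$ is the subspace vanishing on $D$. Parameter spaces carry their reduced structure. In dimension counts we freely shrink an irreducible family so that it is smooth and its discrete invariants are constant.

\subsection{Roadmap}
In Section~\ref{strata} we introduce the parameter space used throughout and prove Theorem~\ref{thmstrata} on the strata. Example~\ref{sharp} shows that its range is optimal. Section~\ref{low} contains our main results, Theorems~\ref{threshold} and~\ref{exact}. The upper bound on the dimension comes from Lemma~\ref{birational} and Proposition~\ref{special}, and the excess families are constructed in Proposition~\ref{trigonal}.

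\section{Counting conditions in a fixed ramification profile}\label{strata}

\begin{thm}\label{thmstrata}
Let $n\geq 2$ and $d\geq 2g-5$. Every nonempty stratum $\V_\kk$ is smooth, irreducible and rational, and
\[
\cod\V_\kk=(n-1)g+\sum_{i=2}^n\Big(\max\Big\{\frac{k_i}{2},\,k_i-g\Big\}-i\Big).
\]
\end{thm}

\begin{rem}
The maximum equals $k_i/2$ when $k_i\leq 2g$. So the theorem contains \cite[Thm.~2.1]{CLM}, removes the hypothesis $n\leq 2g$, and confirms the prediction of \cite{CLMR}.
\end{rem}

We first set up some notation. For $x\in\C[[t]]$ of valuation $2$ and $j\geq0$, let
\[
R_j=R_j(x):=\C[[x]]+t^{2j}\C[[t]].
\]
In the uniformizer $z=\sqrt x$, these are the series with no odd term of degree less than $2j$. The completed local ring of a hyperelliptic cusp of genus $g$ is $R_g(x)$, where $x$ is any of its elements of valuation $2$. We have
\begin{equation}\label{filtration}
R_g\cap t^{2j}\C[[t]]=x^jR_{g-j}\qquad(0\leq j\leq g).
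\end{equation}
In particular, the maximal ideal of $R_g$ is $\mm=xR_{g-1}$, and $\mm^2=x^2R_{g-1}$.

Let $\Pg_g$ be the set of pairs $\xi=(R,uR)$, where $R=R_g(x)$ and $u$ is a unit of $\C[[t]]$. By eliminating even terms we may choose $x$ and $u$ uniquely in the form
\[
x=t^2(1+\alpha_1t+\alpha_3t^3+\dots+\alpha_{2g-3}t^{2g-3}),\qquad
u=1+\beta_1t+\beta_3t^3+\dots+\beta_{2g-1}t^{2g-1}.
\]
Thus $\Pg_g=\mathbb{A}^{2g-1}$. For $j<g$, the \emph{truncation} $\xi\mapsto(R_{g-j},uR_{g-j})\in\Pg_{g-j}$ forgets the last $j$ of the $\alpha$'s and the last $j$ of the $\beta$'s.

The ring $R$ defines a Gorenstein curve $C$ of arithmetic genus $g$, with normalization $\PP^1$ and a single cusp at $t=0$. For each $d$, the modules $uR$ correspond bijectively to the line bundles $L$ of degree $d$ on $C$, and
\[
H^0(C,L)=H_d(\xi):=\C[t]_{\leq d}\cap uR .
\]
The elements $ux^j$ and $t^{2j+1}$, for $0\leq j<g$, form a triangular basis of $\C[[t]]/(t^{2g})$. For odd $\ell<2g$, let $F_\ell(\xi,f)$ be the coefficient of $t^\ell$ when $f$ is expanded in this basis. It is polynomial in $\xi$ and linear in $f$, and $f\in uR$ if and only if these $g$ polynomials vanish.

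The preimage of the cusp is the unique ramification point of $f\in\V$, and it is simple. It therefore defines a morphism $\V\to\PP^1$, which is Zariski locally trivial by homogeneity. Let $\V^0$ be the fiber over $t=0$.

\begin{lemma}\label{incidence}
The variety $\V^0$ is isomorphic to an open subset of
\[
I=\{(\xi,f_0,\dots,f_n):\ \xi\in\Pg_g,\ f_i\in H_d(\xi)\}.
\]
Consequently, for every $d$, each component of $\V$ has codimension at most $(n-1)g$.
\end{lemma}

\begin{proof}
Consider the open subset of $I$ where the $f_i$ are independent, generate $L$ and embed $C$. It maps to $\V^0$. Conversely, given $f\in\V^0$, take linear combinations $a,b$ of the $f_i$ of valuations $0,2$. Then necessarily $R=R_g(b/a)$ and $uR=aR$, and the normal forms of $x$ and $u$ are regular functions of $f$. This proves the first claim. Since $I$ is cut out by $(n+1)g$ equations, each component of $\V$ has codimension at most $(n+1)g-(2g-1)-1$.
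\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmstrata}]
The subspaces of $\C[t]_{\leq d}$ with vanishing sequence $\kk$ form a Schubert cell $\Sigma$, of codimension $\sum(k_i-i)$ in the Grassmannian. Each has a unique basis
\[
f_i=t^{k_i}+\sum_{k_i<\ell\leq d,\ \ell\notin\kk}a_{i,\ell}\,t^\ell .
\]
Let $Z\subset\Pg_g\times\Sigma$ be defined by the equations $F_\ell(\xi,f_i)=0$, for odd $\ell$ with $k_i<\ell<2g$. The equations with $\ell<k_i$ hold automatically. By Lemma~\ref{incidence}, $\V_\kk\cap\V^0$ is the product of ${\rm GL}_{n+1}$ with an open subset of $Z$.

Give $\alpha_j$ and $\beta_j$ weight $j$, and $a_{i,\ell}$ weight $\ell-k_i$. Then $F_\ell(\xi,f_i)$ is homogeneous of weight $j=\ell-k_i$, and its linear part is
\[
a_{i,\ell}-\frac{k_i}{2}\alpha_j-\beta_j,
\]
where $a_{i,\ell}$ is read as $0$ if $\ell>d$.

These linear parts are independent. Each one with $\ell\leq d$ contains a variable $a_{i,\ell}$ that occurs in no other. Since $d\geq 2g-5$, the others have $\ell\in\{2g-3,2g-1\}$, so there are at most two of any given weight $j$. If there are two, then $j\leq 2g-3$ and their values of $k_i$ differ, so they are independent forms in $\alpha_j$ and $\beta_j$.

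All weights are positive, so the equations can be solved successively in order of increasing weight. Hence $Z$ is an affine space, whose codimension is the number of equations. There are $\max\{0,g-k_i/2\}$ equations for $f_i$, and therefore
\[
\cod\V_\kk=\sum_{i=0}^n\big(k_i-i+\max\{0,g-k_i/2\}\big)-2g .
\]
This is the stated value.
\end{proof}

\begin{ex}\label{sharp}
Let $n\geq4$, $g\geq n+6$, $d=2g-6$, and
\[
\kk=(0,2,\dots,2n-6,\ d-4,\ d-2,\ d).
\]
We claim that $\V_\kk\neq\emptyset$ and that $\cod\V_\kk<(n-1)g+\sum_{i\geq2}(k_i/2-i)$.

The last three basis elements of a point of $\Sigma$ are
\[
t^{d-4}+b_1t^{d-3}+b_2t^{d-1},\qquad t^{d-2}+at^{d-1},\qquad t^d .
\]
They account for $5+4+3=12$ of the equations of $Z$. These twelve are implied by the following $2+4+5=11$ equations:
\[
b_1=2a,\quad b_2=-a^3;\qquad h:=\frac{t^2}{1+at}\in R_5;\qquad p:=t^{d-4}(1+at)^2\in uR .
\]
Indeed, the three elements then span the same space as $p,ph,ph^2$, and $uR\cap t^{d-4}\C[[t]]$ is an $R_5$-module by \eqref{filtration}.

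So it suffices to find one point of $\V_\kk$ that satisfies the eleven equations. Take $x=t^2$, $u=1+t^{11}$, and
\[
f=\big((1+t^{2g-18})u,\ t^2u,\ \dots,\ t^{2n-6}u,\ t^{d-4},\ t^{d-2},\ t^d\big).
\]
The series $f_1/f_0$ generates $\C[[t^2]]$, and $t^{d-4}/u=t^{2g-10}-t^{2g+1}+\cdots$. Hence the $f_i$ lie in $uR$, and the $f_i/f_0$ generate $R$. On $\C^*$ the coordinates recover $t^2$ and $t^{11}$, hence $t$. At infinity $f_0/f_n$ is a uniformizer. The points $f(0)$ and $f(\infty)$ are distinct, and they are the only points of the image with $f_{n-2}=0$. Thus $f\in\V_\kk$.
\end{ex}

\section{Counting conditions in low degree}\label{low}

Throughout this section $n\geq 3$. The integers $\sigma$, $c$ and $\eps$ are as in \eqref{eps}, so that
\[
3\eps=(2n-4)g+n+13-(n+1)d-2c(n-2).
\]

\begin{thm}\label{threshold}
Let $n\geq7$ and $g\geq29$, and let $d$ be any degree for which $\V\neq\emptyset$. Then $\cod\V=(n-1)g$ if $\eps\leq0$, and $\cod\V<(n-1)g$ if $\eps>0$.
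\end{thm}

To state the exact codimension, put $\mu_5=\frac{23}{21}$, $\mu_6=\frac76$, and $\mu_n=\frac{n+6}{n+4}$ for $n\geq7$.

\begin{thm}\label{exact}
The variety $\V$ is nonempty whenever $d\geq g+n$. Moreover:
\begin{enumerate}
\item[(a)] If $n\in\{3,4\}$ and $d\geq g+n$, then $\V$ is irreducible and rational, of codimension $(n-1)g$.
\item[(b)] Let $n\geq5$ and $d\geq g+8$. Suppose that $d\geq\frac54g$ or $d\geq\mu_ng+9$, and that $\V\neq\emptyset$. Then
\[
\cod\V=(n-1)g-\max(\eps,0).
\]
If in addition $d\geq g+n$, then $\V$ is irreducible if and only if $\eps<0$, and in that case it is rational.
\end{enumerate}
\end{thm}

\begin{ex}
For $(n,g,d)=(9,32,41)$ we have $\sigma=7$ and $\eps=20$. So $\V$ is reducible, and its codimension is $236$ rather than $256$.
\end{ex}

\subsection{Reduction to families of line bundles}

Write $K$ for the dualizing sheaf of $C$. Its completed stalk at the cusp is $R_g\,dz/z^{2g}$. Call an irreducible locally closed family $W\subset\Pg_g$ of pairs $(C,L)$ of degree $d$ \emph{admissible} if every $L$ is very ample, $h^1(L)=s+1$ is constant, and $h^0(L)=d-g+s+2\geq n+1$.

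The secant lines and embedded tangent spaces of $C\subset\PP H^0(L)^*$ sweep out a variety of dimension at most $3$. So $n+1$ general sections of $L$ embed $C$. By Lemma~\ref{incidence}, $W$ therefore contributes to $\V$ an irreducible family of codimension $(n-1)g-\exc W$, where
\begin{equation}\label{exc}
\exc W:=\dim W+(n+1)(s+1)-2g+1 .
\end{equation}
Finitely many such families cover $\V$.

\begin{lemma}\label{nonspecial}
On a fixed curve $C$, the line bundles of degree $j$ with a nonzero section form a family of dimension at most $j$. If $d\geq g+n$, then the maps with $h^1(L)=0$ form a nonempty open subset of $\V$, which is irreducible and rational, of codimension $(n-1)g$.
\end{lemma}

\begin{proof}
For the first claim we may assume $0\leq j<2g$. A section of valuation $2\nu$ depends, up to a scalar, on $j-2\nu$ parameters. By \eqref{filtration} it determines $uR_{g-\nu}$, and hence it determines $uR$ up to $\nu$ parameters. This proves the claim. By duality, the special bundles of degree $j$ form a family of dimension at most $2g-2-j$.

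A bundle $L$ of degree $d$ is nonspecial and very ample provided that $H^1$ vanishes for $L(-p-q)$, $\mm L(-p)$ and $\mm^2L$, for all smooth points $p,q$. The last two sheaves are line bundles of degrees $d-3$ and $d-4$ on the curve defined by $R_{g-1}$. Given $p$, either one determines $L$ up to one parameter. So the three conditions fail on families of $L$ of dimensions at most $2g-d+2$, $2g-d+1$ and $2g-d+1$. These are less than $g$ when $d\geq g+3$.

Hence the nonspecial locus is nonempty when $d\geq g+n$. Its intersection with $\V^0$ is open in a vector bundle over an open subset of $\Pg_g$, and the lemma follows.
\end{proof}

A special bundle $L$ will be studied through $N=K\otimes L^{-1}$, which has degree $e=2g-2-d$ and $s+1$ sections. The passage from $L$ to $N$ is an automorphism of $\Pg_g$, so it preserves dimensions of families.

\subsection{Families of birational series}

We begin with four facts.

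\smallskip
\noindent{\bf (F1)} \emph{Two elements $\omega_0,\omega_1\in uR$ of valuations $0$ and $2m$, where $1\leq m\leq g$, determine $\xi$ up to $m-1$ parameters.} Indeed, by \eqref{filtration}, $(\omega_1/\omega_0)^{1/m}$ is an element of valuation $2$ of $xR_{g-m}\subset R_{g-m+1}$. It therefore determines $R_{g-m+1}$. Finally $uR=\omega_0R$.

\smallskip
\noindent{\bf (F2)} \emph{If $\xi\in\Pg_g$, and $H_e(\xi)$ has dimension $s+1\geq3$ and defines a birational map, then}
\[
g\leq\pi(e,s):=\sum_{i\geq1}\max\{0,\ e-1-i(s-1)\}.
\]
If $j$ is the least valuation in $H_e(\xi)$, then the image has degree at most $e-j$. By \eqref{filtration} it has arithmetic genus at least $g-j$. Castelnuovo's theorem \cite[Ch.~3]{H} bounds the arithmetic genus of a nondegenerate integral curve of degree $a$ in $\PP^s$ by $\pi(a,s)$, and this is strictly increasing for $a\geq s$.

\smallskip
\noindent{\bf (F3)} Let $y=(y_1,\dots,y_s)$ be the affine coordinates of a family of birational maps $\PP^1\to\PP^s$ over a smooth irreducible base. Let a dot denote the derivative along a tangent vector to the base. \emph{At a general point of the base, the classes of the vectors $\dot y$ in $\C(t)^s/\C(t)y'$ form a vector space whose dimension is that of the family of image curves.} This is generic smoothness for the rational map to the Hilbert scheme, together with the fact that the normal sheaf of an integral curve is torsion-free; compare \cite{AC}.

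\smallskip
\noindent{\bf (F4)} Let $\varphi:\PP^1\to\PP^s$, $s\geq3$, be birational and nondegenerate, and let $T_q$ be its tangent line at $q\in\PP^1$. Call $\varphi$ \emph{tangentially degenerate} if for general $p$ there is $q\neq p$ with $\varphi(p)\in T_q$. Since a line meets the curve in finitely many points, there is then an irreducible curve of such pairs $(p,q)$ that dominates both factors.

\emph{The projection $\varphi_p$ from a general point $\varphi(p)$ is birational. If $\varphi$ is not tangentially degenerate, then $\varphi_p$ has the same ramification divisor as $\varphi$, and for $s\geq4$ it is not tangentially degenerate either.}

The first assertion is the trisecant lemma. For the second, note that $\varphi_p$ is unramified at $p$, and that its ramification at $q\neq p$ exceeds that of $\varphi$ only if $\varphi(p)\in T_q$. Suppose the third fails. Then for general $p,q$ the plane $\langle\varphi(p),T_q\rangle$ contains a further smooth point $\varphi(p^*)\notin T_q$ of the curve. Projection from $T_q$ thus identifies the general point $p$ with $p^*$, and so $T_{p^*}\subset\langle T_p,T_q\rangle$. This contradicts \cite[Thm.~1.4]{CC}, which for curves says that if $s\geq4$, a general hyperplane tangent at two general points is tangent at no other smooth point.

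\medskip
The main estimate involves the function
\[
B(e,g,s):=\max\Big\{3e-g+3,\ \ 2e+\frac{13-g}{3},\ \ e+6\Big\}-5s .
\]

\begin{lemma}\label{birational}
Let $s\geq2$ and $e\leq g$. Let $W\subset\Pg_g$ be an irreducible family on which $U=H_e(\xi)$ has dimension $s+1$, has no base points, and defines a birational map $\varphi$. Then $\dim W\leq B(e,g,s)$.
\end{lemma}

\begin{proof}
Put $w=\dim W$, and let $N$ be the line bundle with $H^0(N)=U$. Note that $h^1(N)=s+g-e\geq2$. Let $2m$ be the least positive valuation in $U$. We use bases $\omega_0,\dots,\omega_s$ of $U$ with $\omega_0(0)=1$ and $\omega_i(0)=0$ for $i>0$. The functions $y_i=\omega_i/\omega_0$, $i>0$, lie in
\[
J:=x^mR_{g-m}=z^{2m}\C[[z^2]]+z^{2g}\C[[z]].
\]

When $\xi$ and the basis vary, $z$ varies too, but this description of $J$ in terms of $z$ does not. So the derivative of $y_i$ along the family \emph{at fixed $z$} lies in $J$, and so does $z\,dy_i/dz$. The derivative $\dot y_i$ at fixed $t$ differs from the former by $\dot z\,dy_i/dz$. Hence
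\begin{equation}\label{local}
y_i'\dot y_j-y_j'\dot y_i\in (z'/z)J^2 .
\end{equation}
Let $\Delta(a_1,a_2,a_3)$ be the determinant with rows $(a_i)$, $(a_i')$ and $(\dot a_i)$, and define
\[
Q:=\C[t]_{\leq 3e-2}\cap u^3(z'/z)J^2 .
\]
By \eqref{local},
\[
\Delta:=\Delta(\omega_0,\omega_1,\omega_2)=\omega_0^3(y_1'\dot y_2-y_2'\dot y_1)\in Q .
\]
In the same way,
\begin{equation}\label{UG}
\Wr(a,b)\cdot U\subset Q\qquad\text{whenever } a,b\in U\text{ vanish at }0 .
\end{equation}
We claim that, for general $\xi$,
\begin{equation}\label{claim}
w\leq\dim Q+m+5-5s .
\end{equation}

Let $D=p_1+\dots+p_{s-2}$ be a general divisor. Choose the basis so that $\omega_0,\omega_1,\omega_2$ span $U(-D)$, $\omega_1$ has valuation $2m$, and $\omega_{j+2}$ vanishes on $D-p_j$.

\medskip
\noindent{\bf Case 1:} \emph{$s=2$, or $\varphi$ is not tangentially degenerate.} The pairs consisting of $\xi$ and a normalized basis form a variety of dimension $w+s^2+s$. The image curve determines $\varphi$ up to two parameters, because $\varphi(0)=(1:0:\dots:0)$. In turn $\varphi$ determines the basis, and by (F1) it determines $\xi$ up to $m-1$ parameters. By (F3), the classes of the $\dot y$ form a space $\mathcal H$ with
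\[
\dim\mathcal H\geq w+s^2+s-m-1 .
\]
This holds for our particular basis, since changes of basis act by projective transformations.

Consider the linear map $\Delta:\mathcal H\to Q$. Wronskians of elements of $U(-D)$ vanish on $2D$, so the image lies in $Q(-2D)$. This space is nonzero by \eqref{UG}. As $D$ is general, it has dimension $\dim Q-2(s-2)$.

Now take an element of the kernel. There are $\theta_0,\theta_1\in\C(t)$ with $\dot\omega=\theta_0\omega+\theta_1\omega'$ for all $\omega\in U(-D)$. Our element is determined by the rational functions
\[
\psi_j=\dot\omega_{j+2}-\theta_0\omega_{j+2}-\theta_1\omega_{j+2}',\qquad 1\leq j\leq s-2 .
\]
They satisfy
\begin{equation}\label{psi}
\psi_j\Wr(a,b)=\Delta(a,b,\omega_{j+2})\qquad\text{for all }a,b\in U(-D).
\end{equation}

Let $E$ be the ramification divisor of $\varphi$. Expanding along the last row shows that the right side of \eqref{psi} is a section of $\OO(3e-2)$ that vanishes on $E+2(D-p_j)$. By (F4), the sections $\Wr(a,b)$ of $\OO(2e-2)$ have base divisor exactly $E+2D$. So $\psi_j$ is a section of $\OO(e)(2p_j)$.

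Next take $(a,b)=(\omega_0,\omega_1)$. Since $(z/z')y_1'$ generates $J$ over $R_{g-m}$, \eqref{local} and \eqref{psi} give $\psi_j\in\omega_0J$. Therefore $\psi_j$ is a section of $N(2p_j)$ on $C$ that vanishes at the cusp. As $h^1(N)\geq2$ and $p_j$ is general, $H^0(N(2p_j))=U$. Each $\psi_j$ thus lies in a space of dimension $s$, and
\[
\dim\mathcal H\leq s(s-2)+\dim Q-2(s-2).
\]
Comparing the two bounds on $\dim\mathcal H$ gives \eqref{claim}.

\medskip
\noindent{\bf Case 2:} \emph{$s\geq3$ and $\varphi$ is tangentially degenerate.} Here we let $D$ move as well. The data $(\xi,D,\omega_0,\omega_1,\omega_2)$ form a variety of dimension $w+s+4$, and they define birational maps to $\PP^2$.

As before, the image curve determines the map and the ring $R$ up to $m+1$ parameters. These determine $N(-D)$. Each $p_j$ is a base point of $K\otimes N(-D)^{-1}$, which has nonzero sections, so only finitely many $D$ are possible. By (F3), the determinants $\Delta$ span a subspace of $Q$ of dimension at least $w+s+3-m$.

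The determinant is multiplied by $\lambda^3$ when its three arguments are multiplied by a function $\lambda$, even one that depends on the parameters. So $\Delta$ vanishes on $3D$. Choose $q_j$ so that $(p_j,q_j)$ lies on the curve of pairs in (F4). Wronskians of elements of $U(-p_j)$ vanish at $q_j$, so $\Delta$ does too. To obtain \eqref{claim} it now suffices to show that $\sum(3p_j+q_j)$ imposes $4(s-2)$ independent conditions on $Q$.

We impose these one pair at a time. Let $U_j=U(-p_1-\dots-p_{j-1})$, which has dimension at least $4$. Let $G$ be the Wronskian of two independent elements of $U_j$ that vanish at $0$. By \eqref{UG}, $G\cdot U_j$ lies in $Q$, and it satisfies the conditions with index less than $j$. We may assume that $G$ is nonzero at $p_j$ and $q_j$. So it is enough to show that $3p+q$ imposes four conditions on $U_j$ for a general pair $(p,q)$ on our curve.

Locally $p$ is a function of $q$ with nonzero derivative. In homogeneous coordinates $\varphi(p)=a(q)\varphi(q)+b(q)\varphi'(q)$, with $b\neq0$. Differentiating twice gives
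\[
\langle\varphi(q),\varphi(p),\varphi'(p),\varphi''(p)\rangle=\langle\varphi(q),\varphi'(q),\varphi''(q),\varphi'''(q)\rangle .
\]
Since $q$ is general, the four vectors on the right are independent as functionals on $U_j$. This proves \eqref{claim}.

\medskip
\noindent{\bf Bounding $Q$.} We have $J^2=x^{2m}R_{g-m}$. So $t^{1-4m}Q=H_{\tilde e}(\eta)$ for some $\eta\in\Pg_{\tilde g}$, where $\tilde e=3e-1-4m$ and $\tilde g=g-m$. This series is birational by \eqref{UG}.

Let $\rho=\dim Q-1$. If $\tilde e\leq3\rho-2$, then at most two terms of $\pi(\tilde e,\rho)$ are positive. So (F2) gives
\[
\rho\leq\max\Big\{\tilde e-\tilde g,\ \frac{2\tilde e-\tilde g+1}{3},\ \frac{\tilde e+1}{3}\Big\}.
\]
Substituting in \eqref{claim}, we obtain
\[
w+5s\leq\max\Big\{3e-g+5-2m,\ \ 2e+\frac{17-4m-g}{3},\ \ e+6-\frac m3\Big\}.
\]
The lemma follows because $m\geq1$.
\end{proof}

\subsection{Families of special very ample bundles}

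\begin{prop}\label{special}
Let $e=2g-2-d\leq g$, and let $W$ be an admissible family of dimension $w$ with $h^1(L)=s+1$. If $s=0$ then $w\leq g-1+e$, and if $s=1$ then $w\leq 2e-3$. If $s\geq2$, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $w\leq e+3-3s$;
\item[(ii)] $w\leq 2e+\frac{13-g}{3}-5s$;
\item[(iii)] $w\leq 3e-g+3-5s$ and $s\leq\max\{\frac{e+2}{4},\frac{3e-g+3}{6}\}$.
\end{enumerate}
Moreover, for $s\geq2$ we have $e\geq3s$ if $e\leq g-3$, and $e\neq3s+1$ if $e\leq g-10$.
\end{prop}

\begin{proof}
The case $s=0$ follows from Lemma~\ref{nonspecial}, since the curves $C$ depend on $g-1$ parameters. Let $s\geq1$. Let $\xi=(R,uR)$ now represent $N=K\otimes L^{-1}$, and put $U=H_e(\xi)$.

\medskip
\noindent{\bf Removing base points.} Write $U=bU_1$, where $U_1$ has degree $e_1$ and no base points, and $b\in\C[t]_{\leq e-e_1}$ has valuation $2\nu$. Put $g_1=g-\nu$; then $e_1\leq g_1$. By \eqref{filtration}, $U_1=H_{e_1}(\xi_1)$, where
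\[
\xi_1=(R_{g_1},\,b^{-1}ux^\nu R_{g_1})\in\Pg_{g_1}.
\]
Given $\xi_1$, there are $e-e_1-2\nu$ parameters for $b$ up to a scalar, then $\nu$ for $R$, and then $\nu$ for $uR$. So if the $\xi_1$ form a family of dimension $w_1$, we have
\begin{equation}\label{base}
w\leq w_1+e-e_1 .
\end{equation}

Let $2m$ be the least positive valuation in $U_1$. Pencils of degree $e_1$ with ramification index $2m$ at $0$ depend on $2e_1-1-2m$ parameters. If $s=1$, then (F1) gives $w_1\leq2e_1-3$, and so $w\leq2e-3$.

From now on $s\geq2$. By L\"uroth's theorem, the ratios of elements of $U_1$ generate a field $\C(h)$, where $h=h_1/h_0$ has degree $k$ and valuation $m_1\geq1$. Then $e_1=kl$ and $U_1=h_0^l\,\widetilde U$, where $\widetilde U\subset\C[h]_{\leq l}$ is a birational series without base points on the $h$-line. Let $m_2$ be its least positive order of vanishing at $h=0$. We have $m_1m_2=2m$ and $m_2\leq l-s+1$.

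\medskip
\noindent{\bf Case 1:} $m_1=1$. Normalize $h=t+O(t^3)$, so that $h$ depends on $2k-2$ parameters. In the uniformizer $h$, dividing the module of $\xi_1$ by $h_0^l$ gives a point $\tilde\xi\in\Pg_{g_1}$ with $H_l(\tilde\xi)=\widetilde U$. The pair $(h,\tilde\xi)$ determines $\xi_1$. Lemma~\ref{birational} and $l\geq2$ give
\[
w_1\leq 2k-2+B(l,g_1,s)\leq B(e_1,g_1,s).
\]
Since $e-e_1\geq2(g-g_1)$, \eqref{base} yields $w\leq B(e,g,s)$. As $e+6-5s\leq e+3-3s$, one of the three bounds on $w$ holds.

We check the bound on $s$ in (iii). The orders of $\widetilde U$ at $0$ are even, so $l\geq2s$. Hence $e\geq4s$ if $k\geq2$. If $k=1$, then $g\leq\pi(e,s)$ by (F2). When $e\leq4s-3$, at most three terms of $\pi(e,s)$ are positive, and $g\geq e$ forces exactly three; so $g\leq3e-6s+3$. In all cases, therefore,
\[
e\geq4s-2\qquad\text{or}\qquad 6s\leq3e-g+3 .
\]

Either alternative gives $e\geq3s$ when $e\leq g-3$. Suppose $e=3s+1\leq g-10$. Then the second alternative is impossible, so $k=1$ and $(e,s)$ is $(7,2)$ or $(10,3)$. But $\pi(7,2)=15$ and $\pi(10,3)=16$, whereas $g\geq17$.

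\medskip
\noindent{\bf Case 2:} $m_1\geq2$ and $k\geq3$. Put $j=l-s\geq 0$. Choose a general pencil in $\widetilde U$; this adds $2(s-1)$ parameters. The field $\C(h)$ and this pencil together depend on $(2k-1-m_1)+(2l-1-m_2)$ parameters. By (F1) they determine $\xi_1$ up to $m-1$ more. Hence
\[
w_1\leq 2k-3+2j+\tfrac12(m_1-2)(m_2-2)\leq 2k-3+kj\leq e_1+3-3s .
\]
The middle inequality uses $2\leq m_1\leq k$ and $m_2\leq j+1$. The last one amounts to $(k-3)(s-2)\geq0$. So (i) holds by \eqref{base}, and also $e\geq kl\geq3s$.

If $e=3s+1$, then $k=3$, $l=s$ and $\nu=0$. Thus $h$ is a morphism $C\to\PP^1$ and $N=A^s(p)$, where $A=h^*\OO(1)$ and $p$ is a smooth point. Let $p+\Gamma$ be the fiber of $h$ through $p$. Then $\Gamma$ has length $2$ and
\[
h^1(L(-\Gamma))=h^0(A^{s+1})>s+1=h^1(L).
\]
This contradicts the very ampleness of $L$.

\medskip
\noindent{\bf Case 3:} $m_1=k=2$. We show that this cannot occur. Put $g_2=g_1-m$. The element of valuation $2$ produced in (F1) from $U_1$ is a power series in $h$, so $R_{g_2}=R_{g_2}(h)$. Let $C_2$ be the curve defined by this ring. Choose a coordinate $\tau$ on $\PP^1$, vanishing at $0$, in which the involution of $h$ is $\tau\mapsto-\tau$. The dualizing sheaf of $C_2$ has the basis of sections $d\tau/\tau^{2i}$, $1\leq i\leq g_2$.

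Take $\omega\in U$ of valuation $2\nu+2m=2(g-g_2)$. For $f\in H^0(L)$, the section $f\omega$ of $K$ has a pole of order at most $2g_2$ at $0$. By \eqref{filtration} it is a section of the dualizing sheaf of $C_2$. So all ratios of sections of $L$ are functions of $\tau^2$, and $L$ is not very ample.
\end{proof}

\subsection{Trigonal curves with a hyperelliptic cusp}

\begin{prop}\label{trigonal}
Suppose that $\sigma\geq0$ and that $r:=d-g+\sigma+1\geq\max(n,7)$. Then there is an admissible family $W$ with $h^1(L)=\sigma+1$ and $\exc W=\eps$.
\end{prop}

\begin{proof}
Put $g_0=g-c$, so that $g_0-2\sigma=r+1+c\geq8$. A rational function $h$ of degree $3$ and valuation $2$ defines a ring $S=R_{g_0}(h)$ and a curve $C_0$. This curve carries the bundles $A=h^*\OO(1)$ and $L_0=K_{C_0}\otimes A^{-\sigma}$. We have $\deg L_0=d$ and $h^0(L_0)\geq r+1+c$.

Up to automorphisms of the target, these $h$ form an irreducible family of dimension $3$. Inequivalent ones give different rings $S$. Otherwise $C_0$ would map birationally onto a curve of bidegree $(3,3)$, which has arithmetic genus $4<g_0$.

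The points of $\Pg_g$ whose truncation is some $(C_0,L_0)$ therefore form an irreducible family of dimension $3+2c$. On it $h^0(L)\geq r+1$. Suppose that one member is very ample with $h^0(L)=r+1$. Then the same holds on a dense open subset $W$, and \eqref{exc} gives $\exc W=\eps$. It remains to construct such a member.

\medskip
\noindent{\bf Choice of $h$.} We take a Chebyshev polynomial. Put $t+\frac12=\cos(\frac\pi3+\theta)$ and
\[
h=4t^3+6t^2=1-\cos3\theta .
\]
Then $\C[[h]]=\C[[\theta^2]]$. A polynomial in $t$ of degree at most $3j$ can be written as $\sum_{i\leq3j}b_i\cos i(\frac\pi3+\theta)$. Its odd part in $\theta$ is
\[
-\sum_{i\leq 3j} b_i\sin(i\pi/3)\sin i\theta .
\]
Only the $2j$ indices prime to $3$ contribute. If $2j\leq g_0$ and the polynomial lies in $S$, a Vandermonde determinant shows that all of those $b_i$ vanish. Hence $h^0(A^j)=j+1$ for $2j\leq g_0$. (A closely related vanishing bound is known in the theory of Li\'enard systems \cite{CL}.)

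Write $h_*K_{C_0}=\OO(-2)\oplus\mathcal E$, where $\mathcal E=\OO(a_1)\oplus\OO(a_2)$ is the kernel of the trace. By the structure theorem for Gorenstein triple covers \cite[Thm.~2.1]{CE}, $C_0$ embeds over $\PP^1$ in the ruled surface $\PP(\mathcal E)$, and $\OO_{\PP(\mathcal E)}(1)$ restricts to $K_{C_0}$. For $j=\lfloor g_0/2\rfloor$ we have just shown that $h^1(K_{C_0}\otimes A^{-j})=j+1$, so $a_i\geq j-1$.

Put $\mathcal F=\mathcal E(-\sigma)$. Then $H^0(L_0)=H^0(\mathcal F)$ has dimension $r+1+c$. Both summands of $\mathcal F$ have degree at least
\[
\Big\lfloor\frac{r+1+c}{2}\Big\rfloor-1\geq c+2 .
\]

\medskip
\noindent{\bf Choice of the lift.} The fiber $h=0$ consists of a scheme of length two at the cusp $P$ and a reduced point $q$, lying on one line of the ruling. Let $\widehat{\mathcal F}$ be the completed stalk of $\mathcal F$ at $h=0$. Restriction to $P$ identifies it with the completed stalk of $L_0$ at $P$. Indeed, both are free of rank two over $\C[[h]]$, and the map is an isomorphism modulo $h$.

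Choose $\eta_0\in\widehat{\mathcal F}$ nonzero at both $P$ and $q$. Let $Y=h^{g_0+1/2}$, so that $S=\C[[h]]\oplus\C[[h]]Y$. Then $\eta_0$ and $\eta_1=Y\eta_0$ form a basis of $\widehat{\mathcal F}$. On the line $h=0$, the linear form $\eta_1$ vanishes at $P$, and hence not at $q$.

Let $x=h+Y$, and define $(C,L)$ by the ring $R=R_g(x)$ and the module $\eta_0R$. Expanding $h^i=(x-Y)^i$ shows that
\[
h^{c+1}S\subset\mm,\qquad h^{c+2}S\subset\mm^2,
\]
where $\mm$ is the maximal ideal of $R$. The map $H^0(\mathcal F)\to\widehat{\mathcal F}/h^{c+2}\widehat{\mathcal F}$ is surjective, and $H^0(L)$ is the preimage of $\eta_0R/\eta_0h^{c+2}S$. Therefore $h^0(L)=r+1$, and $H^0(L)\to L/\mm^2L$ is surjective.

Next, $H^0(L)$ contains sections congruent modulo $h^2$ to
\[
x\eta_0=h\eta_0+\eta_1\qquad\text{and}\qquad x^2\eta_0\equiv2h\eta_1 .
\]
The first vanishes at $P$ but not at $q$. The second vanishes simply at $q$.

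Finally, $H^0(L)$ contains $h^{c+1}H^0(\mathcal F(-c-1))$, and both summands of $\mathcal F(-c-1)$ have positive degree. These sections embed $C\setminus\{P,q\}$ and separate its points from $P$ and $q$. Thus $L$ is very ample.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{exact}]
Nonemptiness follows from Lemma~\ref{nonspecial}. Put $\delta=d-g$, so that $e=g-\delta-2$. Let $W$ be admissible with $s\geq0$.

If $s\in\{0,1\}$, then Proposition~\ref{special} and \eqref{exc} give
\[
\exc W\leq(s+1)(n-\delta-s-1).
\]
This is at most $0$ by admissibility, and it is negative if $d\geq g+n$. Suppose now that $s\geq2$.

\medskip
\noindent{\bf (a)} Here $\delta\geq n$, $(n+1)s\leq5s$ and $3s\leq e$. The three alternatives of Proposition~\ref{special} bound $\exc W$ by
\[
n+1-2\delta-\frac e3,\qquad n-2-2\delta+\frac{13-g}{3},\qquad n-1-3\delta,
\]
respectively. All three are negative. By Lemma~\ref{incidence}, the special locus contains no component of $\V$. So the open set of Lemma~\ref{nonspecial} is dense.

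\medskip
\noindent{\bf (b)} Here $e\leq g-10$. So $e\geq3s$ and $e\neq3s+1$, which together give $s\leq\sigma$. We claim that
\begin{equation}\label{dichotomy}
\exc W\leq\eps\qquad\text{or}\qquad\exc W<0 .
\end{equation}
We use $3\sigma\geq e-4$ and the identity
\[
\exc W-\eps=w+(n+1)s-e-3-(n-2)\sigma .
\]
Under alternative (i), this integer is at most $(n-2)(s-\sigma)\leq0$. Under (ii) it is at most
\[
e-2\sigma+\frac{4-g}{3}\leq\frac{e+12-g}{3}<1 .
\]
Under (iii),
\begin{equation}\label{third}
\exc W-\eps\leq\frac{g-4\delta}{3}-(n-4)(\sigma-s),
\end{equation}
which settles the case $d\geq\frac54g$.

There remains alternative (iii) with $4\delta<g$ and $\delta\geq(\mu_n-1)g+9$. Then $g\geq3\delta+6$, so the bound on $s$ in (iii) reads $6s\leq2g-3\delta-3$. In particular $6(\sigma-s)\geq\delta-9$. For $n\geq7$, \eqref{third} gives
\[
6(\exc W-\eps)\leq2g-72-(n+4)(\delta-9)<0 .
\]
For $n=5,6$ we use instead $\exc W\leq(n-4)s-3\delta+n-1$. This is at most $(2g-21\delta+21)/6$ when $n=5$, and at most $(2g-12\delta+12)/3$ when $n=6$. Both are negative. This proves \eqref{dichotomy}, and hence
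\[
\cod\V\geq(n-1)g-\max(\eps,0).
\]

If $\eps<0$, equality follows from Lemma~\ref{incidence}. If also $d\geq g+n$, then every special family has negative excess, and we conclude as in (a).

Suppose $\eps\geq0$. Then $\sigma\geq0$, since otherwise $\eps\leq5-d<0$. So $r=\delta+\sigma+1\geq9$. We also have $r\geq n$. If not, an admissible family, which exists because $\V\neq\emptyset$, would have $s>\sigma$. This forces $s=1$, $\sigma=0$ and $n=\delta+2$, and then $\eps=5-g<0$ because $g\geq e+10\geq 10$.

Proposition~\ref{trigonal} now gives a special family of excess $\eps$, which proves the formula. If $d\geq g+n$, this family is disjoint from the open set of Lemma~\ref{nonspecial} and has at least the same dimension. So $\V$ is reducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
If $d\geq\frac54g$, then $d\geq g+8$ because $g\geq29$, and Theorem~\ref{exact} applies.

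Suppose $d<\frac54g$. Then $3\sigma\geq2g-6-d>\frac35d-6$. Since $d\geq n\geq7$, we get $\sigma\geq0$ and
\[
\eps>(n-7)\Big(\frac d5-1\Big)\geq0 .
\]
So we must find a family of positive excess. If $d-g+\sigma+1\geq n$, Proposition~\ref{trigonal} provides one. Otherwise every admissible family has $s\geq\sigma+1$, and there is such a family because $\V\neq\emptyset$. By \eqref{exc} its excess is at least
\[
8(\sigma+2)-2g+1\geq\tfrac83(2g-d)-2g+1>0 .\qedhere
\]
\end{proof}

\begin{rem}\label{open}
For $n\leq6$ the exact threshold remains open. Proposition~\ref{trigonal} and Theorem~\ref{exact} place its asymptotic slope $d/g$ between $\frac87$ and $\frac76$ when $n=6$, between $1$ and $\frac{23}{21}$ when $n=5$, and between $\frac45$ and $1$ when $n=4$. For $n=3$ we obtain only the upper bound $1$. For $n\geq7$ and degrees below the ranges of Theorem~\ref{exact}, Theorem~\ref{threshold} shows that the dimension is excessive, but we do not determine by how much.
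\end{rem}

\end{document}
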